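\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{center}
{\bf \Large Prime decompositions of theta-curves\\[1mm] by surgery on spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.} {\small We give a short self-contained proof of the
Matveev--Turaev prime decomposition theorem for theta-curves in
$3$-manifolds, deriving both existence and uniqueness from one lemma on
surgery.}

\section{Introduction}

The subject of this paper is the factorization of theta-curves into
primes. We work in the PL category. Ambient $3$-manifolds are compact,
connected, and oriented; they may have boundary. A {\em theta-graph} has
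two vertices, the {\em leg} and the {\em head}, joined by three edges,
which are directed towards the head and carry the three labels $-,0,+$.
A {\em theta-curve} $(M,\Theta)$ consists of a $3$-manifold $M$ and a
theta-graph $\Theta\subset\Int M$, and is considered up to homeomorphisms
respecting all orientations and labels. A theta-graph lying on a disc in
$S^3$ gives the {\em trivial} theta-curve $O$.

To form the product $\theta_1\circ\theta_2$ of two theta-curves, one
removes small balls about the head of $\theta_1$ and the leg of
$\theta_2$ and identifies the two resulting spheres, reversing
orientation and matching equally labeled edges. This multiplication is
associative, with unit $O$. A theta-curve $\theta\ne O$ is {\em prime} if
every factorization $\theta=\theta_1\circ\theta_2$ has a trivial factor.
A theta-curve is {\em knot-like} if it is the connected sum of $O$, along
one of its edges, with a knot in some $3$-manifold. Such theta-curves
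commute with all others, see Section~\ref{sums}. We prove the following
theorem of Matveev and Turaev~\cite{MT}.

\begin{theorem}\label{main}
Suppose that every $2$-sphere in $M$ separates $M$, and let
$\theta=(M,\Theta)\neq O$ be a theta-curve. Then:
\begin{enumerate}
\item There are prime theta-curves $\theta_1,\dots,\theta_n$ with
$\theta=\theta_1\circ\dots\circ\theta_n$.
\item Any two such sequences are related by transpositions of adjacent
terms at least one of which is knot-like.
\end{enumerate}
\end{theorem}

The case $M=S^3$ was settled earlier by Motohashi~\cite{Mo}. The
prototypes are the theorems of Kneser~\cite{Kn} and Milnor~\cite{Mi} on
$3$-manifolds and of Schubert~\cite{Sch} on knots. For orbifolds and
general knotted graphs, see \cite{Pe} and \cite{HM}.

The proof in \cite{MT} uses the theory of roots, surveyed in \cite{Ma}.
It applies a version of the Diamond Lemma to a graph of reductions along
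essential spheres. This requires a construction of essential mediator
spheres, a comparison of prime knots with prime theta-curves, and the
finiteness theorem for knotted graphs \cite[Lemma~6]{HM}. The latter is
proved first for irreducible graph complements and then extended to the
general case.

We use none of these results. We work with systems of disjoint spheres,
do not require any sphere to be essential, and keep both spheres produced
by a surgery. Each system spells a word whose letters are theta-curves,
and a surgery can only factor the letters of this word
(Lemma~\ref{surgery}). Surgering a system against a triangulation gives
existence, with no irreducibility assumption. Surgering it against a
second system gives uniqueness.

This plan is adapted from the proof of the Kneser--Milnor theorem in
Hatcher's notes \cite[Section~1.1]{Ha}, and the count in
Section~\ref{count} is Kneser's. Formula~\eqref{insert} and the choice of
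an innermost disc meeting the graph at most once come from \cite{MT}.
Systems of spheres meeting a graph were used by Petronio~\cite{Pe}, who
showed that surgery can destroy their essentiality; this difficulty does
not arise here. Besides general position and the standard facts which
make connected sums well defined, the only outside result of
$3$-dimensional topology that we need is Alexander's theorem~\cite{Al}:
a PL $2$-sphere in $S^3$ bounds a ball on each side.

\section{Preliminaries on sums}\label{sums}

By a {\em pair} we mean $X=(Q,G)$, where $Q$ is a $3$-manifold and
$G\subset\Int Q$ is a theta-graph, or an oriented knot labeled by $-$,
$0$, or $+$, or the empty set. A knot is regarded as one edge without
vertices.

Let $X,Y$ be pairs, where $Y$ is not a theta-curve. If the graph of $Y$
is empty, then $X\#Y$ denotes the connected sum along balls missing the
graphs. If $Y$ is an $i$-labeled knot and $X$ has an $i$-labeled edge,
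then $X\#Y$ denotes the oriented connected sum along balls meeting the
graphs in unknotted arcs of the $i$-labeled edges. These sums, like the
product $\circ$, are well defined for the usual two reasons. The balls
are unique up to isotopy of the pair, and an orientation-preserving
homeomorphism of $S^2$ fixing at most three marked points is isotopic to
the identity relative to these points.

We turn every pair $X$ into a theta-curve $\overline X$ by setting
$\overline X=X$ if $X$ is a theta-curve and $\overline X=O\#X$ otherwise.
In the second case $\overline X$ is knot-like: if the graph of $X$ is
empty, it can be replaced with a knot bounding a disc without changing
$O\#X$. For any theta-curve $\theta$ and any $Y$ as above,
\begin{equation}\label{insert}
\theta\#Y=\theta\circ\overline Y=\overline Y\circ\theta .
\end{equation}
To see this, write $\theta$ as $\theta\circ O$ or as $O\circ\theta$ and
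place the summing ball in the part coming from $O$.

A $2$-sphere in $\Int Q$ is {\em admissible} for $(Q,G)$ if it avoids the
vertices of $G$ and meets $G$ transversely in at most three points.

\begin{lemma}\label{cut}
Cut a pair $X=(Q,G)$ along a separating admissible sphere $S$ and attach
a cone over $(S,S\cap G)$ to each of the two parts. This gives two pairs,
which can be numbered $X_1,X_2$ so that one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] $|S\cap G|=3$, the pair $X$ is a theta-curve with leg in
$X_1$ and head in $X_2$, and $X=X_1\circ X_2$;
\item[{\rm (b)}] $|S\cap G|\in\{0,2\}$, the pair $X_2$ is not a
theta-curve, and $X=X_1\#X_2$.
\end{enumerate}
In both cases $\overline X=\overline X_1\circ\overline X_2$.
\end{lemma}

\begin{proof}
If $G$ has vertices on both sides of $S$, then each of its three edges
crosses $S$, necessarily once, and we have (a). Otherwise each edge
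crosses $S$ an even number of times, so $S\cap G$ is empty or consists of
two points of one edge. Then one side of $S$ meets $G$ in the empty set
or in a single arc without vertices. Letting $X_2$ come from this side,
we have (b). In this case
$\overline X=\overline X_1\#X_2=\overline X_1\circ\overline X_2$. The
first equality holds because the sum with $O$, if there is one, can be
performed in the part coming from $X_1$; the second is \eqref{insert}.
\end{proof}

\section{From spheres to words}\label{words}

\begin{definition}
A {\em word} is a finite sequence of theta-curves, considered up to
insertion or deletion of terms equal to $O$ and up to transposition of
adjacent terms at least one of which is knot-like. Its {\em length} is
the number of non-trivial terms. A {\em splitting} of a word replaces one
term $x$, possibly trivial, with two consecutive terms $x',x''$ such that
$x=x'\circ x''$.
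\end{definition}

Since $O$ is the unit, a splitting never decreases the length, and it
does not change the word if $x'$ or $x''$ is trivial.

From now on, $(M,\Theta)$ is a theta-curve, possibly trivial, such that
every $2$-sphere in $M$ is separating. A {\em system} is a union $\Sigma$
of finitely many disjoint admissible spheres in $(M,\Theta)$. The spheres
may bound balls and may be parallel to each other. The {\em chambers} of
$\Sigma$ are the closures of the components of $M\setminus\Sigma$. Given
a chamber $C$, attach to $(C,C\cap\Theta)$ a cone over $(S,S\cap\Theta)$
for every sphere $S$ of $\Sigma$ in $\partial C$. Lemma~\ref{cut},
applied to the spheres one at a time, shows that the result is a pair
$X_C$. We call the theta-curve $\overline X_C$ the {\em value} of $C$,
and say that $C$ is {\em trivial} if its value is $O$.

The suspension of a sphere with $0$, $2$, or $3$ marked points is $S^3$
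with the empty graph, an unknot, or a theta-graph lying on a disc. Thus
$C$ is trivial whenever $X_C$ is such a suspension. This applies if $C$
is a ball bounded by a sphere of $\Sigma$ and $C\cap\Theta$ is empty or
an unknotted arc. It also applies if $(C,C\cap\Theta)$ is a product
$(S,S\cap\Theta)\times I$ between two spheres of $\Sigma$.

Call $C$ a {\em main} chamber if $X_C$ is a theta-curve. The spheres of
$\Sigma$ meeting $\Theta$ in three points separate the leg from the head,
so they cut $M$ into consecutive layers. By Lemma~\ref{cut}, each layer
contains exactly one main chamber. This orders the main chambers from the
leg to the head.

\begin{definition}
The word $w(\Sigma)$ is the list of the values of all chambers of
$\Sigma$, with the main chambers taken in their order and the others
placed anywhere.
\end{definition}

The placement of the other chambers does not matter, since their values
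are knot-like. Note that the $n-1$ gluing spheres of any factorization
$(M,\Theta)=\theta_1\circ\dots\circ\theta_n$ form a system with word
$(\theta_1,\dots,\theta_n)$.

\begin{lemma}\label{add}
If $S$ is an admissible sphere disjoint from a system $\Sigma$, then
$w(\Sigma\cup S)$ is obtained from $w(\Sigma)$ by a splitting. If one of
the two chambers adjacent to $S$ is trivial, then
$w(\Sigma\cup S)=w(\Sigma)$.
\end{lemma}

\begin{proof}
The sphere $S$ divides one chamber $C$ in two. Apply Lemma~\ref{cut} to
$S$ in $X_C$ and replace the term $\overline X_C$ with
$\overline X_1,\overline X_2$. In both cases (a) and (b), the new list
has the main chambers of $\Sigma\cup S$ in the correct order. Both claims
follow.
\end{proof}

\section{Surgery on systems}

Let $\Sigma$ be a system and $D\subset\Int M$ a disc with
$D\cap\Sigma=\partial D$. Suppose that $D$ either misses $\Theta$ or
meets it in a single point, where an edge crosses $\Int D$ transversely.
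{\em Surgery along $D$} removes from $\Sigma$ a narrow annulus about
$\partial D$ and adds two parallel copies of $D$. It thus replaces one
sphere of $\Sigma$ with two.

\begin{lemma}\label{surgery}
The result $\Sigma'$ of the surgery is a system, and $w(\Sigma')$ is
obtained from $w(\Sigma)$ by two splittings.
\end{lemma}

\begin{proof}
The circle $\partial D$ divides a sphere $S$ of $\Sigma$ into discs
$D',D''$. One of them, say $D'$, meets $\Theta$ at most once. By
Lemma~\ref{cut}, the sphere $D\cup D'$ cannot meet $\Theta$ exactly once.
Hence $D$ and $D'$ meet $\Theta$ in the same number $e\in\{0,1\}$ of
points. The new spheres $S'$ and $S''$, which run along $D\cup D'$ and
$D\cup D''$, meet $\Theta$ in $2e$ and $|S\cap\Theta|$ points,
respectively. So $\Sigma'$ is a system.

By a small isotopy preserving $\Theta$, push $S'$ and $S''$ off $S$ to
the side containing $D$. Then $S,S',S''$ together bound a chamber $N$ of
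the system
$$\Sigma'\cup S=\Sigma\cup S'\cup S''.$$
This chamber is a collar $(S,S\cap\Theta)\times I$ with a $2$-handle
$(D,D\cap\Theta)\times I$ attached. The handle and the cone over $S'$
together form a ball, glued to the collar along a disc parallel to $D'$.
If $e=0$, the ball misses the graph. If $e=1$, it meets the graph in an
unknotted arc with exactly one end on this disc. In either case, adding
the ball merely thickens the collar. Therefore $X_N$ is the suspension of
$(S,S\cap\Theta)$, and $N$ is trivial. By Lemma~\ref{add}, we have
$w(\Sigma')=w(\Sigma\cup S'\cup S'')$, and this word is obtained from
$w(\Sigma)$ by two splittings.
\end{proof}

\section{Counting the chambers}\label{count}

Fix a triangulation of $M$ with $\Theta$ in its $1$-skeleton. Let $t$ be
the number of triangles and $b=\dim H_1(M;\mathbb Z/2)$.

\begin{lemma}\label{bound}
The word of any system has length at most $4t+b$.
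\end{lemma}

\begin{proof}
Suppose that some system has $n$ non-trivial chambers. By
Lemmas~\ref{add} and~\ref{surgery}, the property of having at least $n$
non-trivial chambers is preserved by surgeries and by deletion of a
sphere adjacent to a trivial chamber. Among the systems with this
property that are transverse to the triangulation, choose $\Sigma$ with
the fewest points on the $1$-skeleton and, subject to this, with the
fewest circles of intersection inside the triangles.

{\em There are no circles in the triangles.} Otherwise, surgery along an
innermost disc in a triangle would remove one.

{\em No arc in a triangle has both ends on the same side.} Otherwise, an
outermost such arc $\alpha$ and a segment $\beta$ of that side bound a
disc $E$ in the triangle with $E\cap\Sigma=\alpha$. Thicken $E$ to a ball
$B$ that meets $\Sigma$ in a disc on $\partial B$ and meets the
$1$-skeleton in the unknotted proper arc $\beta$. The complementary disc
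on $\partial B$ misses the $1$-skeleton. Surgery along it splits off a
copy of $\partial B$, which bounds a trivial chamber whether or not
$\beta\subset\Theta$. Deleting this sphere removes two points from the
intersection with the $1$-skeleton, a contradiction.

{\em We may assume that $\Sigma$ meets each tetrahedron in discs.} In a
tetrahedron $\Delta$, take a slightly smaller ball $\Delta'$ such that
$\Sigma$ crosses the collar between $\partial\Delta$ and
$\partial\Delta'$ in vertical annuli. Remove all circles of
$\Sigma\cap\partial\Delta'$ by surgeries along discs in
$\partial\Delta'$, innermost first. This caps off the annuli to discs.
Then delete the spheres lying in $\Delta'$, innermost first; by
Alexander's theorem, each in its turn bounds a trivial chamber. The
intersection of $\Sigma$ with the $2$-skeleton has not changed.

Now $\Sigma$ cuts each triangle into regions. All but at most four of
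them are {\em strips}, that is, quadrilaterals between two arcs joining
the same two sides. So at most $4t$ chambers contain a region that is not
a strip.

Let $C$ be any other chamber. It misses $\partial M$, since a triangle of
$\partial M$ is a region and is not a strip. Fiber each strip of $C$ by
intervals joining its two arcs, so that its two sides on the $1$-skeleton
are fibers. By Alexander's theorem, each component $B$ of the
intersection of $C$ with a tetrahedron $\Delta$ is a ball. The surface
$B\cap\partial\Delta$ is the sphere $\partial B$ with disjoint discs
removed, and it is made of strips joined end to end. It is therefore a
single closed chain of strips forming an annulus, and its fibering
extends to a product structure $B=D^2\times I$. These structures make $C$
an $I$-bundle over a closed connected surface $F$, with $C\cap\Theta$ a
union of fibers.

If $F$ is a sphere, then $C$ is a product chamber and is trivial.
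Otherwise $H_1(C;\mathbb Z/2)\ne0$. This happens for at most $b$
chambers, since by the Mayer--Vietoris sequence $H_1(M;\mathbb Z/2)$ is
the direct sum of the groups $H_1(C;\mathbb Z/2)$ over all chambers $C$.
Hence $n\le 4t+b$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{bound}, a factorization of $\theta$ into non-trivial
theta-curves has at most $4t+b$ factors. In a longest such factorization
all factors are prime. This gives the first claim.

For the second claim, observe that $x'\circ x''=O$ implies $x'=x''=O$.
Indeed, otherwise the factorizations $O=(x'\circ x'')^k$, $k=1,2,\dots$,
would contradict Lemma~\ref{bound} for the theta-curve $O$. Consequently,
{\em a word whose terms are all prime or trivial is unchanged by
splittings}.

Let $\Sigma_1,\Sigma_2$ be the systems in $(M,\Theta)$ given by two prime
factorizations of $\theta$. After a small isotopy preserving $\Theta$,
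they meet transversely in circles disjoint from $\Theta$. If a sphere $T$
of $\Sigma_2$ meets $\Sigma_1$, then the circles of $T\cap\Sigma_1$ cut
off at least two innermost discs from $T$. Since $|T\cap\Theta|\le3$, one
of these discs meets $\Theta$ at most once. Surgery on $\Sigma_1$ along
it decreases the number of circles in $\Sigma_1\cap\Sigma_2$ and, by
Lemma~\ref{surgery}, does not change $w(\Sigma_1)$. Repeating this, we
make the two systems disjoint. Then $\Sigma_1\cup\Sigma_2$ is a system
obtained from either of them by adding spheres, and Lemma~\ref{add} gives
$$w(\Sigma_1)=w(\Sigma_1\cup\Sigma_2)=w(\Sigma_2).$$
So the two sequences of prime factors represent the same word. Erasing
the trivial terms from a chain of moves between them leaves only the
transpositions allowed in the theorem. \qed

\section{A corollary}

Since Lemma~\ref{bound} is explicit, the proof also gives an estimate.

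\begin{corollary}
Let $\theta=(M,\Theta)$ be as in Theorem~\ref{main}. If $\Theta$ lies in
the $1$-skeleton of a triangulation of $M$ with $t$ triangles, then
$\theta$ has at most $4t+\dim H_1(M;\mathbb Z/2)$ prime factors.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{bound} to the system given by a prime factorization.
\end{proof}

\end{document}
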